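\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tors}{tors}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\To}{\longrightarrow}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[A non-Gorenstein Hopf Galois extension]{A finitely presented noetherian Hopf Galois extension which is not Gorenstein}
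\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu proved that a faithfully flat Hopf Galois extension $B$ of an AS Gorenstein algebra $A$ is AS Gorenstein if $B$ is noetherian, affine and PI.
We show that this fails without the PI hypothesis, even when $B$ and the Hopf algebra are finitely presented.
Over any uncountable field we construct a cleft extension of a commutative AS regular algebra which is a finitely presented, simple, strongly noetherian domain of infinite injective dimension and infinite Krull dimension.
The main tool is a characterization of the noetherian quantum tori of arbitrary rank.
We also show that, for extensions with a non-zero finite dimensional module, the problem is equivalent to the Brown--Goodearl conjecture for Hopf algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Finite dimensional Hopf algebras are self-injective, and commutative noetherian Hopf algebras are Gorenstein.
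In the 1990s Brown and Goodearl \cite{BG1997, Bro1998} found the same behaviour in many quantum groups and asked whether it is general.
Their question is now usually stated as follows.

\begin{conj}[Brown--Goodearl conjecture]\label{BG-conj}
Every noetherian Hopf algebra is AS Gorenstein.
\end{conj}

Wu and Zhang \cite{WZ2003} proved this for affine PI Hopf algebras, and the affine hypothesis has since been removed \cite{HTWZ2026}.
The general case is open; see the survey \cite{Bro2026}.
The question has also been studied for weak Hopf algebras \cite{RWZ2021} and braided Hopf algebras \cite{CDX2026}.
Zhu \cite{Zhu2025} took it up for Hopf Galois extensions, where it reads as follows.

\begin{ques}\label{main-ques}
Let $A \subseteq B$ be a faithfully flat Hopf Galois extension, with $A$ AS Gorenstein and $B$ noetherian. Is $B$ AS Gorenstein?
\end{ques}

The answer is positive when $B$ is affine and PI \cite[Theorem 0.2]{Zhu2025}; for weak Hopf Galois extensions see \cite{LW2026}.
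Our main result, proved as Theorem \ref{main-thm}, is that the answer is negative in general, even under strong finiteness assumptions.
Recall that $B$ is \emph{strongly noetherian} if $B \otimes C$ is noetherian for every commutative noetherian algebra $C$ \cite{ASZ1999}.

\begin{thm}\label{intro-main}
Let $\kk$ be an uncountable field or, more generally, a field of transcendence degree at least $11$ over its prime field.
There exist a finitely presented metabelian group $G$ and a cleft $\kk G$-Galois extension $A \subseteq B$ such that

(1) $A$ is a commutative AS regular domain of dimension $2$;

(2) $B$ is a finitely presented $\kk$-algebra;

(3) $B$ is a simple, strongly noetherian domain;

(4) $B$ has infinite injective dimension and infinite Krull dimension on both sides.
\end{thm}

Leaving the Hopf algebra aside, we know of no earlier example of a finitely presented noetherian algebra of infinite Krull dimension.
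Note that finite presentation is a real restriction on affine noetherian algebras \cite{RS1993}.

The prototype of such examples is Nagata's commutative noetherian ring of infinite dimension \cite[Appendix A1]{Nag1962}.
The closest earlier construction that we know is the noetherian quantum torus of infinite rank in \cite[Section 9]{EO}.
Its variables are divided into blocks of sizes $1, 2, 3, \dots$; variables in one block commute, and variables in different blocks commute up to independent indeterminates.
That algebra is a Hopf Galois extension of its base field, and it has infinite injective dimension by Lemma \ref{Laurent-lem}.
So it already answers Question \ref{main-ques} if one allows algebras which are not affine.
However, it needs infinitely many generators and infinitely many independent parameters.
The difficulty in Theorem \ref{intro-main} is to obtain both noetherianity and unbounded dimension from finitely many generators and relations.

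We are then no longer free to choose the parameters generically, so we need to know exactly when a quantum torus is noetherian.
Let $A$ be a commutative ring, $\Gamma$ a free abelian group, and $\omega: \Gamma \times \Gamma \to A^{\times}$ a bicharacter.
Write $A^{\omega}[\Gamma]$ for the twisted group algebra.
The following is Theorem \ref{criterion-thm}.

\begin{thm}\label{intro-criterion}
Suppose that $A$ is noetherian.
Then $A^{\omega}[\Gamma]$ is noetherian if and only if, for the residue field $\kappa$ of each prime ideal of $A$, every subgroup $\Delta \subseteq \Gamma$ with $\kappa^{\omega}[\Delta]$ commutative has finite rank.
\end{thm}

This complements a theorem of Brookes \cite{Brk2000}, which completed work of McConnell and Pettit \cite{MP1988}: in finite rank and over a field, the largest rank of such a subgroup $\Delta$ is the Krull dimension and the global dimension.
As in the work of Brookes and Groves \cite{BGr2000}, we analyse modules through their torsion over subtori.
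The proof does not use the results of these papers.

The group in Theorem \ref{intro-main} is a two-variable version $\Gamma \rtimes \Z^4$ of Baumslag's finitely presented metabelian group \cite{Bau1972}.
Here $\Gamma$ is a ring of functions on the complement of four lines in the plane.
We find an equivariant bicharacter for which two functions commute when their ratio is fixed by a certain infinite dihedral group of birational maps.
Such ratios are constant along a pencil of conics, and this forces the commutative subtori to have finite but unbounded rank.

Our algebra $B$ has no non-zero finite dimensional module.
Theorem \ref{point-thm} shows that this cannot be avoided without disproving Conjecture \ref{BG-conj}.

\begin{thm}\label{intro-point}
Let $H$ be a Hopf algebra with a bijective antipode, and let $A \subseteq B$ be a faithfully flat $H$-Galois extension with $A$ AS Gorenstein and $B$ noetherian.
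If $B$ has a non-zero finite dimensional module, then $H$ is noetherian.
If in addition $H$ is AS Gorenstein, then so is $B$, and $\injdim(B) = \injdim(A) + \injdim(H)$.
\end{thm}

We do not settle Conjecture \ref{BG-conj} itself.
Our construction also needs $A \neq \kk$ (see Example \ref{central-ex}), so it leaves the following question open.

\begin{ques}
Does every affine noetherian Hopf Galois extension of the base field have finite injective dimension?
\end{ques}

Section 1 fixes notation and collects some elementary facts.
Section 2 proves the criterion for quantum tori.
The counterexample is constructed in Section 3, and Section 4 treats extensions with a finite dimensional module.

\section{Preliminaries}

We work over a field $\kk$ and write $\otimes$ for $\otimes_{\kk}$.
Modules are left modules unless we say otherwise, and a noetherian ring is noetherian on both sides.
Krull dimension is taken in the sense of Gabriel and Rentschler.
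The rank of an abelian group $\Delta$ is $\dim_{\Q}(\Q \otimes_{\Z} \Delta)$.
We use \cite{MR2001} for noetherian rings and \cite{Mon1993} for Hopf algebras.

\subsection{AS Gorenstein algebras and cleft extensions}

\begin{defn}\cite[Definition 1.3]{RWZ2021}
A noetherian algebra $R$ is \emph{AS Gorenstein} of dimension $d$ if the following conditions and their right-hand versions hold.

(1) $\injdim({_RR}) = d < \infty$.

(2) If $V$ is a finite dimensional $R$-module, then $\Ext^i_R(V, R)$ is zero for $i \neq d$ and finite dimensional for $i = d$.

It is \emph{AS regular} if it also has finite global dimension.
\end{defn}

In this situation $\Ext^d_R(V, R) \neq 0$ whenever $V \neq 0$ \cite[Lemma 1.4]{RWZ2021}.

Let $G$ be a group and $B = \bigoplus_{g \in G} B_g$ a $G$-graded algebra.
Then $B$ is a $\kk G$-comodule algebra with coinvariant subalgebra $A = B_1$.
If each $B_g$ contains a unit, then $A \subseteq B$ is cleft, and hence $\kk G$-Galois \cite[Theorem 8.2.4]{Mon1993}.
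It is faithfully flat, because $B$ is free over $A$ on both sides.

We bound dimensions from below by the following standard observation.

\begin{lem}\label{Laurent-lem}
Suppose that a noetherian algebra $B$ is free on both sides over a Laurent polynomial subalgebra $C = \kk[y_1^{\pm 1}, \dots, y_n^{\pm 1}]$.
Then the injective dimension and the Krull dimension of $B$ are at least $n$ on both sides.
\end{lem}
\begin{proof}
Let $\mathfrak{m} = (y_1 - 1, \dots, y_n - 1) \subseteq C$.
Flat base change and the Koszul complex give
\[ \Ext^n_B(B/B\mathfrak{m}, B) \cong \Ext^n_C(C/\mathfrak{m}, B) \cong B/\mathfrak{m}B \neq 0. \]
Moreover, $I \mapsto BI$ embeds the poset of ideals of $C$ in the poset of left ideals of $B$.
The right-hand statements are symmetric.
\end{proof}

\subsection{Quantum tori}\label{tori-subsec}

Let $A$ be a commutative ring and $\Gamma$ a free abelian group of any rank, written additively.
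Let $\omega: \Gamma \times \Gamma \to A^{\times}$ be a \emph{bicharacter}, that is, a homomorphism in each variable.
The \emph{quantum torus} $T = A^{\omega}[\Gamma]$ is the $A$-algebra with basis $\{ x^{\gamma} \mid \gamma \in \Gamma \}$ and multiplication $x^{\gamma} x^{\delta} = \omega(\gamma, \delta) x^{\gamma + \delta}$.
Put
\[ q(\gamma, \delta) = \omega(\gamma, \delta)\, \omega(\delta, \gamma)^{-1}, \qquad \text{so that} \qquad x^{\gamma} x^{\delta} = q(\gamma, \delta)\, x^{\delta} x^{\gamma}. \]
Let $\varphi_{\gamma}$ denote conjugation by the unit $x^{\gamma}$.
Then $\varphi_{\gamma}(x^{\delta}) = q(\gamma, \delta) x^{\delta}$, and $\gamma \mapsto \varphi_{\gamma}$ is an action of $\Gamma$ on $T$.

For a subgroup $\Delta \subseteq \Gamma$ we write $T(\Delta) = A^{\omega}[\Delta]$.
This subalgebra is stable under every $\varphi_{\gamma}$.
We call $\Delta$ \emph{isotropic} if $q(\Delta, \Delta) = 1$, that is, if $T(\Delta)$ is commutative.
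In that case $T(\Delta)$ is the Laurent polynomial ring over $A$ in the elements $x^e$, where $e$ runs over a basis of $\Delta$.
For $e \in \Gamma$ we set
\[ e^{\perp} = \{ \gamma \in \Gamma \mid q(\gamma, e) = 1 \}. \]
Given a homomorphism from $A$ to a field $\kappa$, the words ``over $\kappa$'' refer to these notions for $\kappa^{\omega}[\Gamma] = \kappa \otimes_A T$.

\begin{lem}\label{subtorus-lem}
Let $\Delta \subseteq \Theta$ be subgroups of $\Gamma$.

(1) $T(\Theta)$ is free over $T(\Delta)$ on both sides. If $T(\Theta)$ is left noetherian, then so is $T(\Delta)$.

(2) If $\Theta/\Delta$ is finitely generated and $T(\Delta)$ is left noetherian, then so is $T(\Theta)$.

(3) If $A$ is a domain, then so is $T$.
\end{lem}
\begin{proof}
(1) A basis is given by the $x^{\gamma}$, with $\gamma$ in a transversal of $\Delta$ in $\Theta$. The second claim follows by faithful flatness.

(2) We may assume that $\Theta/\Delta$ is cyclic. Then $T(\Theta)$ is either a finitely generated $T(\Delta)$-module or a skew Laurent extension of $T(\Delta)$.

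(3) $T$ is a directed union of iterated skew Laurent extensions of $A$.
\end{proof}

\section{Noetherian quantum tori of arbitrary rank}

We keep the notation of Subsection \ref{tori-subsec}.

\subsection{Localization and torsion}

\begin{lem}\label{gluing-lem}
Let $A$ be a noetherian domain and $\Delta \subseteq \Gamma$ a finitely generated subgroup.
Let $S \subseteq T(\Delta) \setminus \{0\}$ be a left Ore set of $T(\Delta)$ with $\varphi_{\gamma}(S) = S$ for all $\gamma \in \Gamma$.

(1) $S$ is a left Ore set of $T(\Theta)$ for every subgroup $\Theta \supseteq \Delta$.

(2) Suppose that all finitely generated $S$-torsion $T$-modules are noetherian.
If $M$ is a finitely presented $T$-module and $S^{-1}M$ is a noetherian $S^{-1}T$-module, then $M$ is noetherian.
\end{lem}
\begin{proof}
(1) Let $s \in S$, $r \in T(\Delta)$ and $\gamma \in \Theta$.
Choose $s' \in S$ and $r' \in T(\Delta)$ with $s'r = r'\varphi_{\gamma}(s)$.
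Then $s'(rx^{\gamma}) = (r'x^{\gamma})s$.
This is the Ore condition for $rx^{\gamma}$.
It extends to sums, since finitely many elements of $S$ have a common left multiple in $S$.

(2) We first show that the $S$-torsion submodule $\tors(N)$ of any finitely presented $T$-module $N$ is finitely generated.
A finite presentation involves only finitely many $x^{\gamma}$.
Hence there are a finitely generated subgroup $\Theta \supseteq \Delta$ and a finitely generated $T(\Theta)$-module $N_0$ such that
\[ N \cong T \otimes_{T(\Theta)} N_0 = \bigoplus_{\gamma \in \Gamma/\Theta} x^{\gamma} \otimes N_0. \]
An element $s \in S$ acts by $s(x^{\gamma} \otimes n) = x^{\gamma} \otimes \varphi_{\gamma}^{-1}(s)n$.
It follows that $\tors(N) = \bigoplus_{\gamma} x^{\gamma} \otimes \tors(N_0)$.
Since $T(\Theta)$ is left noetherian, $\tors(N_0)$ is finitely generated over it, and so $\tors(N)$ is finitely generated over $T$.

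Now let $M' \subseteq M$ be a submodule.
Choose a finitely generated $M'' \subseteq M'$ with $S^{-1}M'' = S^{-1}M'$.
Then $M'/M'' \subseteq \tors(M/M'')$.
The latter module is finitely generated by the first paragraph, hence noetherian by hypothesis.
Thus $M'$ is finitely generated.
\end{proof}

\subsection{Stabilizers of simple modules}\label{stab-subsec}

In this subsection $A = F$ is a field.
Let $\Delta = \Delta' \oplus \Z\delta$ be a finitely generated subgroup of $\Gamma$, where $\delta \neq 0$.
Since $T(\Delta')$ is a noetherian domain, Lemma \ref{gluing-lem} applies to $S = T(\Delta') \setminus \{0\}$.
Put
\[ D = S^{-1}T(\Delta'), \qquad R = S^{-1}T(\Delta) = D[t^{\pm 1}; \varphi_{\delta}], \qquad L = S^{-1}T, \]
where $t = x^{\delta}$.
Then $D$ is a division ring, each $\varphi_{\gamma}$ acts on $D$ and $R$, and $L = \bigoplus_{\gamma \in \Gamma/\Delta} x^{\gamma}R$.
For an $R$-module $V$ we have a decomposition of $R$-modules
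\begin{equation}\label{induced-eq}
L \otimes_R V = \bigoplus_{\gamma \in \Gamma/\Delta} V_{\gamma}, \qquad V_{\gamma} := x^{\gamma} \otimes V.
\end{equation}
The module $V_{\gamma}$ is the twist of $V$ by $\varphi_{\gamma}^{-1}$.
Therefore
\[ \Theta_V := \{ \gamma \in \Gamma \mid V_{\gamma} \cong V \} \]
is a subgroup containing $\Delta$, and $V_{\gamma} \cong V_{\gamma'}$ if and only if $\gamma - \gamma' \in \Theta_V$.

\begin{lem}\label{stab-lem}
Let $V$ be an $R$-module with $0 < \dim_D V = n < \infty$.
Then there is a non-zero $e \in \Delta$ such that $\Theta_V/(\Theta_V \cap e^{\perp})$ is finitely generated.
\end{lem}
\begin{proof}
Let $\Lambda \subseteq F^{\times}$ be the subgroup generated by $\omega(\Delta, \Delta)$. It is finitely generated.
Fix a total order on the group $\Delta'$.
If $f \in S$ has leading term $cx^{\epsilon}$, put
\[ \nu(f) = (c\Lambda, \epsilon) \in (F^{\times}/\Lambda) \times \Delta'. \]
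The map $\nu$ is multiplicative, so it extends to a homomorphism on $D^{\times}$.
Its target is abelian.
Composing with the Dieudonn\'e determinant $\GL_n(D) \to D^{\times}/[D^{\times}, D^{\times}]$, we obtain a homomorphism on $\GL_n(D)$, which we also call $\nu$.
For $Y \in \GL_n(D)$ and $\gamma \in \Gamma$,
\begin{equation}\label{nu-eq}
\nu(Y) = (c\Lambda, \epsilon) \quad \Longrightarrow \quad \nu(\varphi_{\gamma}(Y)) = (q(\gamma, \epsilon)c\Lambda, \epsilon).
\end{equation}
Indeed, the formula holds for elements of $S$, hence for elements of $D^{\times}$, and $\GL_n(D)$ is generated by diagonal and elementary matrices.
In particular $\nu(\varphi_{\delta}(Y)) = \nu(Y)$, because $q(\delta, \Delta') \subseteq \Lambda$.

Let $\mathbf{v}$ be a column whose entries form a $D$-basis of $V$.
Then $t\mathbf{v} = P\mathbf{v}$ for some $P \in \GL_n(D)$.
Replacing $\mathbf{v}$ by $Y\mathbf{v}$ replaces $P$ by $\varphi_{\delta}(Y)PY^{-1}$.
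So $\nu(V) := \nu(P)$ depends only on the isomorphism class of $V$.
Write $\nu(V) = (c\Lambda, \epsilon)$ and put $e = \epsilon - n\delta$.
Then $e \neq 0$, since $\epsilon \in \Delta'$ and $n > 0$.

The column $x^{\gamma} \otimes \mathbf{v}$ is a $D$-basis of $V_{\gamma}$, and
\[ t(x^{\gamma} \otimes \mathbf{v}) = q(\delta, \gamma)\, x^{\gamma} \otimes P\mathbf{v} = q(\delta, \gamma)\, \varphi_{\gamma}(P)\, (x^{\gamma} \otimes \mathbf{v}). \]
By \eqref{nu-eq},
\[ \nu(V_{\gamma}) = \big( q(\delta, \gamma)^n q(\gamma, \epsilon) c\Lambda, \epsilon \big) = \big( q(\gamma, e) c\Lambda, \epsilon \big). \]
Hence $q(\gamma, e) \in \Lambda$ for all $\gamma \in \Theta_V$, and $q(-, e)$ embeds $\Theta_V/(\Theta_V \cap e^{\perp})$ in $\Lambda$.
\end{proof}

\begin{prop}\label{centralizer-prop}
Let $A = F$ be a field.
If $T(e^{\perp})$ is left noetherian for every non-zero $e \in \Gamma$, then $T$ is left noetherian.
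\end{prop}
\begin{proof}
It suffices to show that $T/Tf$ is noetherian for every non-zero $f \in T$.
Such an $f$ lies in $T(\Delta)$ for a finitely generated subgroup $\Delta$, and we argue by induction on the rank of $\Delta$.
If $\Delta = 0$, then $T/Tf = 0$.

Otherwise write $\Delta = \Delta' \oplus \Z\delta$ and use the notation above.
A finitely generated $S$-torsion $T$-module is a finite sum of quotients of modules $T/Ts$ with $s \in S$, so it is noetherian by induction.
By Lemma \ref{gluing-lem} (2), it remains to show that
\[ S^{-1}(T/Tf) \cong L \otimes_R (R/Rf) \]
is a noetherian $L$-module.
Now $R/Rf$ is finite dimensional over $D$, and $L_R$ is free.
So it is enough to treat $L \otimes_R V$, where $V$ is a simple $R$-module of finite dimension over $D$.

Put $\Theta = \Theta_V$, and let $e$ be given by Lemma \ref{stab-lem}.
By hypothesis and Lemma \ref{subtorus-lem} (1), $T(\Theta \cap e^{\perp})$ is left noetherian.
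By Lemma \ref{subtorus-lem} (2) so is $T(\Theta)$, and hence so is $L' = S^{-1}T(\Theta)$.
Thus
\[ W = L' \otimes_R V = \bigoplus_{\gamma \in \Theta/\Delta} V_{\gamma} \]
is a noetherian $L'$-module.
By \eqref{induced-eq}, $L \otimes_R V$ is semisimple over $R$, with isotypic components $x^{\gamma}W$ for $\gamma \in \Gamma/\Theta$.
Any $L$-submodule $N$ of it therefore satisfies
\[ N = \bigoplus_{\gamma \in \Gamma/\Theta} (N \cap x^{\gamma}W) = \bigoplus_{\gamma \in \Gamma/\Theta} x^{\gamma}(N \cap W). \]
So $N$ is generated by the finitely generated $L'$-module $N \cap W$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{criterion-thm}
Let $A$ be a commutative noetherian ring and $T = A^{\omega}[\Gamma]$. The following are equivalent.

(1) $T$ is left noetherian.

(2) $T$ is right noetherian.

(3) For the residue field $\kappa$ of each prime ideal of $A$, every subgroup of $\Gamma$ which is isotropic over $\kappa$ has finite rank.
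\end{thm}
\begin{proof}
The ring $T^{op}$ is the quantum torus of the transpose of $\omega$, which has the same isotropic subgroups.
So we only need to compare (1) and (3).

(1) $\Rightarrow$ (3)
The ring $\kappa^{\omega}[\Gamma]$ is a central localization of a quotient of $T$, so it is left noetherian.
If $\Delta$ is isotropic over $\kappa$, then the Laurent polynomial ring $\kappa^{\omega}[\Delta]$ is noetherian by Lemma \ref{subtorus-lem} (1).
Hence $\Delta$ has finite rank.

(3) $\Rightarrow$ (1)
First let $A$ be a field, and suppose that $T$ is not left noetherian.
We construct subgroups $\Gamma = \Gamma_0 \supseteq \Gamma_1 \supseteq \cdots$ such that no $T(\Gamma_n)$ is left noetherian.
Given $\Gamma_n$, Proposition \ref{centralizer-prop} applied to $T(\Gamma_n)$ yields $0 \neq e_n \in \Gamma_n$ such that $T(\Gamma_n \cap e_n^{\perp})$ is not left noetherian.
Choose a homomorphism $\ell_n: \Gamma \to \Z$ with $\ell_n(e_n) \neq 0$, and put
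\[ \Gamma_{n+1} = \Gamma_n \cap e_n^{\perp} \cap \ker \ell_n. \]
By Lemma \ref{subtorus-lem} (2), $T(\Gamma_{n+1})$ is not left noetherian.
For $m > n$ we have $q(e_m, e_n) = 1$ and $\ell_n(e_m) = 0$.
So the $e_n$ generate an isotropic subgroup of infinite rank, contrary to (3).

Now let $A$ be arbitrary, and suppose again that $T$ is not left noetherian.
Condition (3) passes to quotients of $A$.
By noetherian induction we may assume that $T/aT$ is left noetherian for every non-zero $a \in A$.
If $ab = 0$ with $a, b \neq 0$, then $aT$ is a cyclic $T/bT$-module, and $T$ would be left noetherian.
So $A$ is a domain.
Let $S = A \setminus \{0\}$.
A finitely generated $S$-torsion $T$-module is killed by some $a \in S$, so it is noetherian.
The ring $S^{-1}T$ is left noetherian by the field case.
Lemma \ref{gluing-lem} (2), with $\Delta = 0$ and $M = T$, now gives a contradiction.
\end{proof}

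\section{Finitely presented noetherian Hopf Galois extensions need not be Gorenstein}

\subsection{The group}

Inside the rational function field $K = \Q(\tau_1, \tau_2)$, consider the subring
\[ \Gamma = \Z\big[ \tau_1^{\pm 1}, \tau_2^{\pm 1}, (1 + \tau_1)^{-1}, (1 + \tau_2)^{-1} \big]. \]
By partial fractions, $\Z[\tau^{\pm 1}, (1 + \tau)^{-1}]$ has the $\Z$-basis $\{\tau^n\}_{n \in \Z} \cup \{(1 + \tau)^{-n}\}_{n \geq 1}$.
The ring $\Gamma$ is the tensor product of two copies of it, so the additive group of $\Gamma$ is free abelian of infinite rank.
The group of units
\[ U = \langle \tau_1^2, \; \tau_2^2, \; 1 + \tau_1, \; 1 + \tau_2 \rangle \cong \Z^4 \]
acts on $\Gamma$ by multiplication. We put $G = \Gamma \rtimes U$.

We use the following theorem of Bieri and Strebel.
For a homomorphism $\chi$ from an abelian group $Q$ to $\R$, let $Q_{\chi}$ be the monoid $\{ u \in Q \mid \chi(u) \geq 0 \}$.

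\begin{thm}\cite[Theorem A]{BS1980}\label{BS-thm}
Let $Q$ be a finitely generated abelian group and $M$ a finitely generated $\Z Q$-module.
Suppose that for every non-zero $\chi: Q \to \R$, the module $M$ is finitely generated over $\Z Q_{\chi}$ or over $\Z Q_{-\chi}$.
Then $M \rtimes Q$ is finitely presented.
\end{thm}

\begin{lem}\label{G-fp-lem}
The group $G$ is finitely presented.
\end{lem}
\begin{proof}
Let $Q = \langle \tau_1, \tau_2, 1 + \tau_1, 1 + \tau_2 \rangle$.
Since $G$ has finite index in $\Gamma \rtimes Q$, it suffices to apply Theorem \ref{BS-thm} to the $\Z Q$-module $\Gamma$, which is generated by $1$.
Let $\chi \neq 0$.
For some $j$, the values of $\chi$ on the three units $1$, $\tau_j$, $1 + \tau_j$ are not all equal.
After replacing $\chi$ by $-\chi$ if necessary, the least value is taken at exactly one of them.
These units satisfy a linear relation with coefficients $\pm 1$.
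Dividing it by the unit of least value, we obtain an element $r \in \Z Q$ which acts on $\Gamma$ as the identity and is supported on $\{\chi > 0\}$.
For $u \in Q$ and large $n$ we have $ur^n \in \Z Q_{\chi}$ and $u \cdot 1 = ur^n \cdot 1$.
Hence $\Gamma = \Z Q_{\chi} \cdot 1$.
\end{proof}

\subsection{A pairing with values in a permutation module}

Define involutions $\iota_1, \iota_2$ of the field $K$, and elements $z_{ij} \in K$, by
\[ \iota_1(\tau_j) = -\frac{1}{\tau_j}, \qquad \iota_2(\tau_j) = -\frac{\tau_j}{1 + \tau_j}, \qquad z_{1j} = \tau_j - \frac{1}{\tau_j}, \qquad z_{2j} = \frac{\tau_j^2}{1 + \tau_j} \]
for $j = 1, 2$. Then
\begin{equation}\label{quadratic-eq}
z_{ij} = \tau_j + \iota_i(\tau_j), \qquad \tau_j^2 = z_{1j}\tau_j + 1, \qquad \tau_j^2 = z_{2j}\tau_j + z_{2j}.
\end{equation}
The norms $N_i(f) = f\iota_i(f)$ satisfy
\begin{equation}\label{norm-eq}
N_1(\tau_j) = -1, \quad N_1(1 + \tau_j) = z_{1j}, \quad N_2(\tau_j) = -z_{2j}, \quad N_2(1 + \tau_j) = 1.
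\end{equation}
For $i = 1, 2$ let
\[ X_i = \{ z_{i1}^m z_{i2}^n \tau_1^a \tau_2^b \mid m, n \in \Z, \; a, b \in \{0, 1\} \}. \]
The elements $z_{i1}, z_{i2}$ are algebraically independent, and $1, \tau_1, \tau_2, \tau_1\tau_2$ is a basis of $K$ over $\Q(z_{i1}, z_{i2})$.
So the listed elements of $X_i$ are distinct and form a basis of their span $\Z X_i \subseteq K$.

By \eqref{quadratic-eq}, $\Z X_i$ is a subring of $K$ which is stable under $\iota_i$.
By \eqref{norm-eq}, $\tau_j$ and $1 + \tau_j$ are units in it.
Hence $\Z X_i$ contains $\Gamma$ and $\iota_i(\Gamma)$.
Also by \eqref{norm-eq}, $N_i(U)$ is a subgroup of finite index in $\langle z_{i1}, z_{i2} \rangle$.
So the rule $u * \xi = N_i(u)\xi$ defines an action of $U$ on the set $X_i$ with finitely many orbits.

Let $X$ be the disjoint union of $X_1$ and $X_2$, so that $\Z X = \Z X_1 \oplus \Z X_2$ is a permutation module for $U$.
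For $f, g \in \Gamma$ define elements of $\Z X$ by
\[ \{ f, g \} = \big( f\iota_1(g), \; f\iota_2(g) \big), \qquad [f, g] = \{ f, g \} - \{ g, f \}. \]
Both pairings are biadditive, and
\begin{equation}\label{equivariance-eq}
\{ uf, ug \} = u * \{ f, g \} \qquad (u \in U).
\end{equation}
If $f \neq 0$, then $[f, g] = 0$ if and only if $g/f$ is fixed by both $\iota_1$ and $\iota_2$.

\begin{prop}\label{pencil-prop}
(1) For every $n$, there is a subgroup $\Delta \subseteq \Gamma$ of rank $n$ with $[\Delta, \Delta] = 0$.

(2) For every non-zero $f \in \Gamma$, the group $\{ g \in \Gamma \mid [f, g] = 0 \}$ has finite rank.
\end{prop}
\begin{proof}
Extend $\iota_1$ and $\iota_2$ to $\CC(\tau_1, \tau_2)$ by linearity.
Let $\rho, \rho'$ be the roots of $t^2 = t + 1$, and put
\[ \lambda = \frac{\rho}{\rho'}, \qquad \eta_j = \frac{\tau_j - \rho}{\tau_j - \rho'}, \qquad y = \frac{\eta_1}{\eta_2} = \frac{P}{P'}, \]
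where $P = (\tau_1 - \rho)(\tau_2 - \rho')$ and $P' = (\tau_1 - \rho')(\tau_2 - \rho)$.
Using $\rho\rho' = -1$, we compute
\[ \iota_1(\eta_j) = \frac{1 + \rho\tau_j}{1 + \rho'\tau_j} = \lambda\eta_j^{-1}, \qquad \iota_2(\eta_j) = \frac{\rho + \rho^2\tau_j}{\rho' + \rho'^2\tau_j} = \lambda^2\eta_j^{-1}. \]
Thus both involutions send $y$ to $y^{-1}$.

(1) The polynomials $PP'$ and $P^2 + P'^2$ have integer coefficients, and $(P^2 + P'^2)/PP' = y + y^{-1}$.
Hence the elements
\[ (PP')^n (y + y^{-1})^m \qquad (1 \leq m \leq n) \]
lie in $\Gamma$.
They are linearly independent, and their ratios are fixed by $\iota_1$ and $\iota_2$.
They generate the required subgroup.

(2) We have $\CC(\tau_1, \tau_2) = \CC(y)(\eta_2)$.
The automorphism $\iota_2\iota_1$ fixes $y$ and multiplies $\eta_2$ by $\lambda^{-1}$, which is not a root of unity.
So its fixed field is $\CC(y)$.
Linear independence over $\Z$ in $\Gamma$ implies linear independence over $\CC$.
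It therefore suffices to show that the set of $h \in \CC(y)$ with $fh \in \Gamma$ lies in a finite dimensional complex vector space.

Put $P_a = P - aP'$ for $a \in \CC$, and $P_{\infty} = P'$.
Each $P_a$ is non-constant: it involves $\tau_1\tau_2$ if $a \neq 1$, and $P_1 = (\rho - \rho')(\tau_1 - \tau_2)$.
On each of the four lines $\tau_j = 0$ and $\tau_j = -1$, the restrictions of $P$ and $P'$ are linearly independent.
So $P_a$ is not divisible by $\tau_j$ or $1 + \tau_j$.
Choose an irreducible factor $\pi_a$ of $P_a$ in $\CC[\tau_1, \tau_2]$, and let $v_a$ be the $\pi_a$-adic valuation.
Then $v_a \geq 0$ on $\Gamma$.
Since $P$ and $P'$ are coprime, the $\pi_a$ are pairwise non-associate, and $v_a$ restricts on $\CC(y)$ to a positive integer multiple of $\ord_{y = a}$.

If $fh \in \Gamma$, then $v_a(h) \geq -v_a(f)$, and so
\[ \ord_{y = a}(h) \geq -v_a(f) \qquad \text{for all } a \in \CC \cup \{\infty\}. \]
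Only finitely many $v_a(f)$ are non-zero.
Hence the poles of $h$ on the projective line are bounded by a divisor depending only on $f$.
Such functions form a finite dimensional space.
\end{proof}

\subsection{The coinvariant algebra}

For the rest of this section, $\kk$ has transcendence degree at least $11$ over its prime field.
Then we can choose a subfield $E \subseteq \kk$, isomorphic to $\Q$ or $\mathbb{F}_p(t)$, and ten elements
\[ c_{il} \in \kk \qquad (i = 1, 2, \quad l = 1, \dots, 5) \]
which are algebraically independent over $E$.
Choose multiplicatively independent $p_1, \dots, p_4 \in E^{\times}$, and define injective maps
\[ \theta_i: X_i \To E^{\times}, \qquad z_{i1}^m z_{i2}^n \tau_1^a \tau_2^b \mapsto p_1^m p_2^n p_3^a p_4^b. \]
Then $\theta_i(u * \xi) = \chi_i(u)\theta_i(\xi)$, where $\chi_1, \chi_2: U \to E^{\times}$ are the characters given by
\begin{equation}\label{chi-eq}
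\chi_1(\tau_j^2) = 1, \quad \chi_1(1 + \tau_j) = p_j, \quad \chi_2(\tau_j^2) = p_j^2, \quad \chi_2(1 + \tau_j) = 1.
\end{equation}

Let $A$ be the localization of the Laurent polynomial ring $\kk[s_1^{\pm 1}, s_2^{\pm 1}]$ at the elements
\[ d_{\xi, l} = 1 - \theta_i(\xi)\, c_{il}\, s_i \qquad (i = 1, 2, \quad \xi \in X_i, \quad l = 1, \dots, 5). \]
Let $U$ act by $u(s_i) = \chi_i(u)s_i$.
Then $u(d_{\xi, l}) = d_{u * \xi, l}$, so $U$ acts on $A$, and the homomorphism
\[ \psi: \Z X \To A^{\times}, \qquad \xi \mapsto \prod_{l=1}^{5} d_{\xi, l} \]
is $U$-equivariant.

\begin{lem}\label{A-regular-lem}
The algebra $A$ is an AS regular domain of dimension $2$.
\end{lem}
\begin{proof}
It is a noetherian domain of global dimension at most $2$.
A maximal ideal $\mathfrak{m}$ of finite codimension in $A$ contracts to a maximal ideal of $\kk[s_1^{\pm 1}, s_2^{\pm 1}]$, so $A_{\mathfrak{m}}$ is regular local of dimension $2$.
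Hence $\Ext^i_A(A/\mathfrak{m}, A)$ is $A/\mathfrak{m}$ for $i = 2$ and zero otherwise.
The condition on finite dimensional modules follows by induction on length.
Finally, no $d_{\xi, l}$ vanishes at $s_1 = s_2 = 1$.
So such an $\mathfrak{m}$ exists, and $\injdim(A) = 2$.
\end{proof}

Theorem \ref{criterion-thm} requires control of $\psi$ at every prime ideal of $A$.
The five factors in $\psi(\xi)$ are there to ensure that one of them stays sufficiently generic under any specialization.

\begin{lem}\label{valuation-lem}
Let $\mu, \mu_1, \dots, \mu_r$ ($r \geq 1$) be elements of an extension field of $E$, such that $\mu$ is transcendental over $E(\mu_j)$ for each $j$.
For all but finitely many $a \in E$, there is a discrete valuation $v$ of $E(\mu, \mu_1, \dots, \mu_r)$ which is trivial on every $E(\mu_j)$ and satisfies $v(\mu - a) > 0$.
\end{lem}
\begin{proof}
By finiteness of normalization and generic freeness \cite[Corollary 13.13, Theorem 14.4]{Eis1995}, there is a non-zero $h \in E[\mu, \mu_1, \dots, \mu_r]$ such that
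\[ C = E[\mu, \mu_1, \dots, \mu_r][h^{-1}] \]
is normal, and flat over each $C_j = E[\mu_j][\mu]$.
By generic freeness again, $C[g^{-1}]$ is free over $E[\mu][g^{-1}]$ for some non-zero $g \in E[\mu]$.
Let $a \in E$ with $g(a) \neq 0$.
Then $\mu - a$ is not a unit of $C$, so it lies in a prime $\mathfrak{p}$ of height one.
By going down for flat extensions, $\mathfrak{p} \cap C_j$ has height at most one.
It contains $(\mu - a)C_j$, which is a non-zero prime because $C_j$ is a polynomial ring in $\mu$ over the domain $E[\mu_j]$.
So $\mathfrak{p} \cap C_j = (\mu - a)C_j$, and hence $\mathfrak{p} \cap E[\mu_j] = 0$.
The valuation of the discrete valuation ring $C_{\mathfrak{p}}$ has the required properties.
\end{proof}

\begin{prop}\label{specialization-prop}
For every homomorphism from $A$ to a field $\kappa$, the composite $\psi_{\kappa}: \Z X \to A^{\times} \to \kappa^{\times}$ has finitely generated kernel.
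\end{prop}
\begin{proof}
Regard $\kk$ as a subfield of $\kappa$, and let $\mu_{il}$ be the image of $c_{il}s_i$.
Adjoining the images of $s_1$ and $s_2$ to the field $E(\mu_{11}, \dots, \mu_{25})$ recovers all ten $c_{il}$.
So this field has transcendence degree at least $8$ over $E$.

Discard the indices $(i, l)$ for which $\mu_{il}$ is algebraic over $E$.
Call two of the remaining indices equivalent if the corresponding elements are algebraically dependent over $E$.
This is an equivalence relation, and there are at least $8$ classes.
If exactly $m$ of the ten indices fail to form a class of size one, then there are at most $(10 - m) + m/2$ classes.
Hence $m \leq 4$.

Fix $i \in \{1, 2\}$.
By the above, some index $(i, l)$ forms a class of size one.
Then $\mu = \mu_{il}$ is transcendental over $E(\mu_{i'l'})$ for every $(i', l') \neq (i, l)$.
Since $\theta_i$ is injective, Lemma \ref{valuation-lem} applies with $a = \theta_i(\xi)^{-1}$ for all but finitely many $\xi \in X_i$.
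Let $v_{\xi}$ be the resulting valuation.
It is positive on $1 - \theta_i(\xi)\mu$, and therefore zero on $1 - \theta_i(\xi')\mu$ for all other $\xi' \in X_i$.
The image of any remaining $d_{\xi', l'}$ is a non-zero element of some $E(\mu_{i'l'})$ with $(i', l') \neq (i, l)$, so $v_{\xi}$ vanishes on it.
Consequently
\[ v_{\xi}(\psi_{\kappa}(\xi)) > 0, \qquad v_{\xi}(\psi_{\kappa}(\xi')) = 0 \quad \text{for all } \xi' \in X \setminus \{\xi\}. \]
So $\xi$ has coefficient zero in every element of $\ker \psi_{\kappa}$.
It follows that $\ker \psi_{\kappa}$ is contained in the span of a finite subset of $X$.
\end{proof}

\subsection{The extension}

Define a bicharacter $\omega: \Gamma \times \Gamma \to A^{\times}$ by
\[ \omega(f, g) = \psi(\{ f, g \}), \qquad \text{so that} \qquad q(f, g) = \psi([f, g]), \]
and let $T = A^{\omega}[\Gamma]$.
By \eqref{equivariance-eq} and the equivariance of $\psi$, we have $\omega(uf, ug) = u(\omega(f, g))$.
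Hence $U$ acts on $T$ by the $\kk$-algebra automorphisms $u(ax^f) = u(a)x^{uf}$.
Our algebra is the skew group algebra
\[ B = T \rtimes U = \bigoplus_{(f, u) \in G} A\, x^f u. \]
This decomposition is a $G$-grading with identity component $A$, and each $x^fu$ is a unit.
So $A \subseteq B$ is a cleft, faithfully flat $\kk G$-Galois extension.

\begin{lem}\label{perp-lem}
Let $A \to \kappa$ be a homomorphism to a field and $0 \neq f \in \Gamma$.
Then $f^{\perp}$, computed over $\kappa$, has finite rank.
\end{lem}
\begin{proof}
The map $g \mapsto [f, g]$ sends $f^{\perp}$ into $\ker \psi_{\kappa}$, which has finite rank by Proposition \ref{specialization-prop}.
The kernel of this map has finite rank by Proposition \ref{pencil-prop} (2).
\end{proof}

\begin{prop}\label{B-noetherian-prop}
The algebra $B$ is a simple, strongly noetherian domain.
\end{prop}
\begin{proof}
Since $U \cong \Z^4$, the algebra $B$ is an iterated skew Laurent extension of the domain $T$. So it is a domain.

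Let $C$ be a commutative noetherian algebra.
Then $A \otimes C$ is a localization of $C[s_1^{\pm 1}, s_2^{\pm 1}]$, so it is noetherian.
Let $\kappa$ be one of its residue fields.
A non-zero subgroup which is isotropic over $\kappa$ lies in $f^{\perp}$ for each of its elements $f$, so it has finite rank by Lemma \ref{perp-lem}.
By Theorem \ref{criterion-thm}, $T \otimes C = (A \otimes C)^{\omega}[\Gamma]$ is noetherian.
Hence so is its iterated skew Laurent extension $B \otimes C$.

Let $I$ be a non-zero ideal of $B$.
Choose $0 \neq b = \sum a_{f, u}\, x^f u \in I$ with the least number of terms.
Multiplying by a homogeneous unit, we may assume that $a_{0, 1} \neq 0$.
The element
\[ b - s_i^{-1}bs_i = \sum (1 - \chi_i(u))\, a_{f, u}\, x^f u \]
of $I$ has fewer terms than $b$, so it is zero.
By \eqref{chi-eq}, $\ker \chi_1 \cap \ker \chi_2 = 1$.
Therefore $b = \sum a_{f, 1}\, x^f$.
In the same way, for every $g \in \Gamma$,
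\[ b - \varphi_g(b) = \sum (1 - q(g, f))\, a_{f, 1}\, x^f = 0. \]
So each $f$ occurring in $b$ satisfies $f^{\perp} = \Gamma$ over the field of fractions of $A$, and Lemma \ref{perp-lem} gives $f = 0$.
Thus $b \in A$, and $I \cap \kk[s_1^{\pm 1}, s_2^{\pm 1}]$ is a non-zero $U$-stable subspace.
The monomials $s_1^ms_2^n$ are eigenvectors for $U$, and their characters $\chi_1^m\chi_2^n$ are pairwise distinct by \eqref{chi-eq}.
So $I$ contains a monomial, which is a unit.
\end{proof}

\begin{prop}\label{B-fp-prop}
The $\kk$-algebra $B$ is finitely presented.
\end{prop}
\begin{proof}
By Lemma \ref{G-fp-lem}, $G = \Phi/\Omega$, where $\Phi$ is free on $g_1, \dots, g_m$ and $\Omega$ is the normal closure of finitely many elements $r_1, \dots, r_n$.
Let $\Phi$ act on $A$ through $\Phi \to G \to U$, and regard $\chi_1, \chi_2$ as characters of $\Phi$.

We first show that the skew group algebra $A \rtimes \Phi$ is finitely presented.
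Let $X_0$ be a finite set of representatives of the $U$-orbits on $X$.
Let $B'$ be the algebra generated by invertible elements $s_1, s_2, g_1, \dots, g_m$ subject to
\[ s_1s_2 = s_2s_1, \qquad g_js_i = \chi_i(g_j)\, s_ig_j, \]
with a two-sided inverse adjoined for each of the finitely many $d_{\xi, l}$ with $\xi \in X_0$.
Then $B'$ is finitely presented and maps to $A \rtimes \Phi$.
In $B'$, every $d_{\xi, l}$ is conjugate under $\Phi$ to one with $\xi \in X_0$, so it is invertible.
We obtain a homomorphism $A \to B'$ which intertwines the action of $\Phi$ with conjugation.
It extends to a homomorphism $A \rtimes \Phi \to B'$, and the two maps are mutually inverse.

Send each generator $g_j$, with image $(f, u) \in G$, to $x^fu$.
This defines a homomorphism $w: \Phi \to B^{\times}$, and a surjective algebra homomorphism
\[ \pi: A \rtimes \Phi \To B, \qquad ag \mapsto a\, w(g). \]
Each $a_j = w(r_j)$ is a unit of degree $1 \in G$, so $a_j \in A^{\times}$.
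Let $B''$ be the quotient of $A \rtimes \Phi$ by the ideal generated by $r_1 - a_1, \dots, r_n - a_n$.
It is finitely presented, and $\pi$ factors through it.
The elements of $\Phi$ whose image in $B''$ lies in the image of $A^{\times}$ form a normal subgroup.
This subgroup contains every $r_j$, so it contains $\Omega$.
Hence $B''$ is spanned as a left $A$-module by a transversal of $\Omega$ in $\Phi$.
Since $\pi$ maps such a transversal to an $A$-basis of $B$, the map $B'' \to B$ is an isomorphism.
\end{proof}

We can now prove Theorem \ref{intro-main}.

\begin{thm}\label{main-thm}
The group $G$ is finitely presented and metabelian, and $A \subseteq B$ is a cleft $\kk G$-Galois extension of a commutative AS regular domain of dimension $2$.
The algebra $B$ is a finitely presented, simple, strongly noetherian domain.
Its injective dimension and its Krull dimension are infinite on both sides.
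In particular, $B$ is not AS Gorenstein.
\end{thm}
\begin{proof}
By Lemmas \ref{G-fp-lem} and \ref{A-regular-lem} and Propositions \ref{B-noetherian-prop} and \ref{B-fp-prop}, only the dimensions remain to be considered.
Given $n$, let $\Delta$ be as in Proposition \ref{pencil-prop} (1), with basis $e_1, \dots, e_n$.
It is isotropic, so
\[ T(\Delta) = A \otimes \kk[y_1^{\pm 1}, \dots, y_n^{\pm 1}], \qquad y_j = x^{e_j}. \]
On both sides, $B$ is free over $T$ and $T$ is free over $T(\Delta)$.
So $B$ is free on both sides over $\kk[y_1^{\pm 1}, \dots, y_n^{\pm 1}]$, and Lemma \ref{Laurent-lem} applies for every $n$.
\end{proof}

The next example explains why $U$ has to move the parameters.

\begin{ex}\label{central-ex}
Let $\omega$ be any bicharacter on $\Gamma$ with values in $\kk^{\times}$, and suppose that $q(uf, ug) = q(f, g)$ for all $f, g \in \Gamma$ and some $1 \neq u \in U$.
Put $f_n = u^n + u^{-n}$.
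Then $q(u^m, u^n) = q(u^{-n}, u^{-m})$ and $q(u^m, u^{-n}) = q(u^n, u^{-m})$, so $q(f_m, f_n) = 1$.
The elements $f_1, f_2, \dots$ thus span an isotropic subgroup of infinite rank, and $\kk^{\omega}[\Gamma]$ is not noetherian.
\end{ex}

\section{Hopf Galois extensions with a finite dimensional module}

In this section $H$ is a Hopf algebra with a bijective antipode, and $A \subseteq B$ is a faithfully flat $H$-Galois extension.
Then $A^{op} \subseteq B^{op}$ is a faithfully flat $H^{op}$-Galois extension.
We need the following two results of Zhu. The first is derived from \c{S}tefan's spectral sequence \cite{Ste1995}.

\begin{lem}\cite[Lemmas 1.6 and 2.8]{Zhu2025}\label{Zhu-lem}
Let $V$ be a right $B$-module.

(1) There is a convergent spectral sequence
\[ \Ext^p_{H^{op}}(\kk, \Ext^r_{A^{op}}(V, B)) \Longrightarrow \Ext^{p+r}_{B^{op}}(V, B). \]

(2) If $V_A$ has a resolution by finitely generated projective modules, then $\Ext^r_{A^{op}}(V, B)$ is a free right $H$-module of rank $\dim_{\kk} \Ext^r_{A^{op}}(V, A)$.
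\end{lem}

Write $\fd$ for flat dimension.
Let $R$ be a noetherian ring, $M$ a finitely generated left module and $I$ an injective right module.
Then $\Tor^R_i(I, M) \cong \Hom_{R^{op}}(\Ext^i_R(M, R), I)$, which gives the well-known formula
\begin{equation}\label{fd-eq}
\injdim({_RR}) = \sup \{ \fd(I_R) \mid I \text{ is an injective right $R$-module} \}.
\end{equation}

\begin{thm}\label{point-thm}
Suppose that $B$ is noetherian and has a non-zero finite dimensional module.

(1) $H$ is noetherian.

(2) If $A$ and $H$ are AS Gorenstein of dimensions $d_A$ and $d_H$, then $B$ is AS Gorenstein of dimension $d_A + d_H$.
\end{thm}
\begin{proof}
By taking duals, $B$ has non-zero finite dimensional modules on both sides.
For a right $B$-module $M$ and a right $H$-module $N$, make $M \otimes N$ a right $B$-module by $(m \otimes n)b = \sum mb_0 \otimes nb_1$.
The Galois map gives an isomorphism of right $B$-modules $M \otimes_A B \cong M \otimes H$.

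(1) Let $V \neq 0$ be a finite dimensional right $B$-module.
Then $V \otimes H \cong V \otimes_A B$ is a noetherian $B$-module.
The map $J \mapsto V \otimes J$ embeds the poset of right ideals of $H$ in its poset of submodules.
So $H$ is right noetherian.
It is left noetherian because the antipode is an anti-automorphism.

(2) Let $I$ be an injective right $B$-module.
Since $_AB$ is flat, $I_A$ is injective, and so $\fd(I_A) \leq d_A$ by \eqref{fd-eq}.
Hence the $B$-module $I \otimes H \cong I \otimes_A B$ has flat dimension at most $d_A$.
The same bound holds for $I \otimes N$ whenever $N_H$ is flat, because $N$ is then a direct limit of free modules.
Now let $N$ be the injective hull of the trivial module $\kk_H$.
By \eqref{fd-eq} it has a flat resolution of length $d_H$, so $I \otimes N$ has flat dimension at most $d_A + d_H$.
The injective submodule $I = I \otimes \kk$ is a direct summand of $I \otimes N$.
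Applying \eqref{fd-eq} again, we get $\injdim({_BB}) \leq d_A + d_H$.

Let $V \neq 0$ be any finite dimensional right $B$-module.
By Lemma \ref{Zhu-lem} (2), $\Ext^r_{A^{op}}(V, B)$ vanishes for $r \neq d_A$, and is a free $H$-module of finite rank $m > 0$ for $r = d_A$.
Lemma \ref{Zhu-lem} (1) then gives
\[ \Ext^i_{B^{op}}(V, B) \cong \Ext^{i - d_A}_{H^{op}}(\kk, H)^{\oplus m}. \]
This is zero for $i \neq d_A + d_H$, and it is non-zero and finite dimensional for $i = d_A + d_H$.

Both arguments also apply to $A^{op} \subseteq B^{op}$.
Together they show that $B$ has injective dimension $d_A + d_H$ on each side and is AS Gorenstein.
\end{proof}

\begin{cor}
For a given field $\kk$, the following are equivalent.

(1) Conjecture \ref{BG-conj} holds.

(2) Question \ref{main-ques} has a positive answer whenever the Hopf algebra has a bijective antipode and $B$ has a non-zero finite dimensional module.
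\end{cor}
\begin{proof}
Theorem \ref{point-thm} shows that (1) implies (2).
Conversely, a noetherian Hopf algebra $H$ has a bijective antipode by Sciandra's theorem \cite{Sci2026}, and it has the trivial module.
So (2) applies to the $H$-Galois extension $\kk \subseteq H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASZ1999}
M. Artin, L. W. Small and J. J. Zhang, \emph{Generic flatness for strongly Noetherian algebras}, J. Algebra 221 (1999), 579--610.

\bibitem{Bau1972}
G. Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. 35 (1972), 61--62.

\bibitem{BS1980}
R. Bieri and R. Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) 41 (1980), 439--464.

\bibitem{Brk2000}
C. J. B. Brookes, \emph{Crossed products and finitely presented groups}, J. Group Theory 3 (2000), 433--444.

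\bibitem{BGr2000}
C. J. B. Brookes and J. R. J. Groves, \emph{Modules over crossed products of a division ring by an abelian group I}, J. Algebra 229 (2000), 25--54.

\bibitem{Bro1998}
K. A. Brown, \emph{Representation theory of Noetherian Hopf algebras satisfying a polynomial identity}, Contemp. Math. 229 (1998), 49--79.

\bibitem{Bro2026}
K. A. Brown, \emph{Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774.

\bibitem{BG1997}
K. A. Brown and K. R. Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra 198 (1997), 240--265.

\bibitem{CDX2026}
K. F. Chao, X. Dai and F. Xu, \emph{Bijectivity of the antipode and Gorenstein properties of noetherian braided Hopf algebras}, arXiv:2612.12991.

\bibitem{Eis1995}
D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math. 150, Springer, 1995.

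\bibitem{EO}
\emph{Ext-orthogonality and Gorenstein modules}, preprint, arXiv:2612.42569.

\bibitem{HTWZ2026}
H. Huang, X. Tang, X. Wang and J. J. Zhang, \emph{When are noetherian Hopf algebras affine?}, arXiv:2611.41147.

\bibitem{LW2026}
D. Lu and D. Wang, \emph{Hochschild cohomology and AS-Gorenstein property of weak Hopf Galois extensions}, arXiv:2608.22195.

\bibitem{MP1988}
J. C. McConnell and J. J. Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) 38 (1988), 47--55.

\bibitem{MR2001}
J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{Mon1993}
S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem{Nag1962}
M. Nagata, \emph{Local Rings}, Interscience, 1962.

\bibitem{RS1993}
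R. Resco and L. W. Small, \emph{Affine Noetherian algebras and extensions of the base field}, Bull. London Math. Soc. 25 (1993), 549--552.

\bibitem{RWZ2021}
D. Rogalski, R. Won and J. J. Zhang, \emph{A proof of the Brown--Goodearl conjecture for module-finite weak Hopf algebras}, Algebra Number Theory 15 (2021), 971--997.

\bibitem{Sci2026}
A. Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473.

\bibitem{Ste1995}
D. \c{S}tefan, \emph{Hochschild cohomology on Hopf Galois extensions}, J. Pure Appl. Algebra 103 (1995), 221--233.

\bibitem{WZ2003}
Q.-S. Wu and J. J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. 355 (2003), 1043--1066.

\bibitem{Zhu2025}
R. Zhu, \emph{Artin-Schelter Gorenstein property of Hopf Galois extensions}, arXiv preprint, January 2025.

\end{thebibliography}

\end{document}
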